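# Monotone couplings of linear extensions and the cross-product conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix two elements of a finite poset and condition a uniformly random linear extension on their distance $k$. We prove that the set of elements between them is stochastically increasing in $k$. We deduce the stochastic-order form of the cross-product conjecture of Brightwell, Felsner and Trotter, for all posets and under every exponential tilt. We prove the conjectured inequality itself in several new cases, among them $\min(k,\ell)=1$ for all posets, and all $k,\ell$ when the first marked element is the minimum. In general we prove it up to the factor $4-2\sqrt3$, the first absolute constant above $1/2$. The method also proves the inequalities of Stanley and of Kahn–Saks without mixed volumes. We do not prove the full conjecture.

## 1. Introduction

The chambers of the braid arrangement inside one of Saito's $\Gamma$-cones [Sai] are the linear extensions of a poset. Saito proved that the bipartite orientations of a tree give the largest cones. His conjectured extension to bipartite graphs is a theorem of Stachowiak [Sta1]; see also [Iri]. Saito's proof uses a monotonicity property of the number of chambers in which a given vertex has a given position. This paper concerns the joint law of such positions in an arbitrary poset.

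A *linear extension* of an $n$-element poset $P$ is an order-preserving bijection $f:P\to\{1,\dots,n\}$. Using the Alexandrov–Fenchel inequality, Stanley [Sta2] proved that the law of $f(y)$ is log-concave. Kahn and Saks [KS] did the same for the positive values of $f(y)-f(x)$.

For distinct $x,y,z\in P$ and $k,\ell\ge1$, put
$$F(k,\ell)=\#\{f:\ f(y)-f(x)=k,\ f(z)-f(y)=\ell\},$$
and put $F=0$ if an argument is $0$. In their work on the $\frac13$–$\frac23$ conjecture, Brightwell, Felsner and Trotter [BFT] made the *cross-product conjecture*:
$$F(k,\ell)\,F(k+1,\ell+1)\ \le\ F(k+1,\ell)\,F(k,\ell+1).\tag{CPC}$$

The best previous results known to us are the following.

- (CPC) holds for $k=\ell=1$ [BFT].
- (CPC) holds for posets of width two [CPP1].
- The right side is always at least $\frac12+\varepsilon$ times the left side [CPP2]. Here $\varepsilon=1/(4n\sqrt{k\ell})$ if $F(k,\ell+2)F(k+2,\ell)>0$. A smaller $\varepsilon$ is obtained if exactly one of these two numbers vanishes, and (CPC) holds if both vanish.

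The conjecture is recorded as open in [ACPP].

### Results

Throughout, "increasing" and "decreasing" are meant weakly.

**Theorem A.** *Let $k\ge1$, and suppose $f(y)-f(x)$ attains both $k$ and $k+1$. Let $f$ and $f'$ be uniform among the linear extensions with distance $k$ and $k+1$, respectively. They can be coupled so that*
$$\{u:f'(u)<f'(x)\}\subseteq\{u:f(u)<f(x)\},\qquad \{u:f'(u)>f'(y)\}\subseteq\{u:f(u)>f(y)\}.$$
*Thus the set between $x$ and $y$ gains one element and loses none.*

**Theorem B.** *For every finite poset, all $k,\ell\ge1$ and all $\lambda>0$,*
$$\Big(\sum_{i\le\ell}\lambda^iF(k,i)\Big)\Big(\sum_{j>\ell}\lambda^jF(k+1,j)\Big)\le\Big(\sum_{i\le\ell}\lambda^iF(k+1,i)\Big)\Big(\sum_{j>\ell}\lambda^jF(k,j)\Big).$$

The conjecture says that the second gap decreases with the first in the likelihood-ratio order. Theorem B says that it decreases in the stochastic order, under every exponential tilt.

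**Theorem C.** *(CPC) holds in each of the following cases:*

1. *$k=1$ or $\ell=1$;*
2. *$x$ or $z$ is comparable to every element of $P$;*
3. *the elements incomparable to $y$ form a chain;*
4. *one of $F(k,\ell+2)$, $F(k+2,\ell)$, $F(k+1,\ell-1)$, $F(k-1,\ell+1)$ is zero.*

Case 1 contains the result of [BFT], and case 3 contains the width-two case.

**Theorem D.** *For every finite poset and all $k,\ell\ge1$,*
$$F(k+1,\ell)\,F(k,\ell+1)\ \ge\ (4-2\sqrt3)\,F(k,\ell)\,F(k+1,\ell+1),$$
*where $4-2\sqrt3=0.5358\ldots$*

Section 8 gives further consequences. Only Theorems C(4) and D use mixed volumes.

### Method and credit

Conditioning on a distance destroys the lattice structure needed for FKG-type inequalities. We recover monotonicity by an induction with three ingredients:

- log-supermodularity, in the tradition of Shepp [She] and Fishburn [Fis];
- the averaging argument of Feder and Mihail [FM];
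- the standard exchange of a marked element with an incomparable neighbour.

A recent preprint of Virtanen [Vir] also concerns inclusion couplings of prefix laws. We have not compared it with our one-sided results, and we claim no priority for anything in Section 3.

## 2. Preliminaries

Let $J(Q)$ be the lattice of order ideals of a finite poset $Q$, and let $e(S)$ count the linear extensions of $S\subseteq Q$. We write $I+w$ for $I\cup\{w\}$ when $w\notin I$, and $I-w$ for $I\setminus\{w\}$ when $w\in I$. The principal ideal ${\downarrow}w$ and principal filter ${\uparrow}w$ contain $w$.

Functions of ideals are taken to be zero on sets that are not ideals. Put $e(K,I)=e(I\setminus K)$ if $K\subseteq I$ are ideals, and $e(K,I)=0$ otherwise.

A nonnegative function $h$ on a lattice is *log-supermodular* if $h(s)h(t)\le h(s\vee t)h(s\wedge t)$. We use the four functions theorem [AD] in the following form [KR]. Let $h$ be measurable and log-supermodular on a finite product of real intervals, equipped with a product of $\sigma$-finite measures. Let $S,T,U,V$ be measurable sets with $s\vee t\in U$ and $s\wedge t\in V$ for all $s\in S$, $t\in T$. Then
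$$\int_Sh\int_Th\le\int_Uh\int_Vh.$$

For $z\in Q$ and $\lambda>0$, let
$$h_\lambda(I)=\sum_g\lambda^{g(z)},$$
where $g$ runs over the linear extensions of $Q\setminus I$, and $g(z)=0$ if $z\in I$.

**Lemma 2.1.** *The function $e(K,I)/|I\setminus K|!$ is log-supermodular on $J(Q)^2$. The functions $h_\lambda(I)$, $e(Q\setminus I)$ and $e(I)$ are log-supermodular on $J(Q)$.*

*Proof.* Give $[0,1]$ Lebesgue measure plus unit atoms at $0$ and $1$. The weakly order-preserving maps $t:Q\to[0,1]$ form a lattice. Those with $\{t=0\}=K$ and $\{t<1\}=I$ have measure $e(K,I)/|I\setminus K|!$. Pointwise minimum and maximum act on $(K,I)$ by union and intersection. The four functions theorem gives the first claim.

Next give $[0,\infty)$ Lebesgue measure plus a unit atom at $0$. Consider weakly order-preserving $t:Q\to[0,\infty)$, together with a Lebesgue variable $T\ge\max t$. Use the log-modular density $\exp(-t_z/\lambda-(T-t_z))$.

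On the set where $\{t=0\}=I$, fix the order $g$ of the positive coordinates and integrate over consecutive differences. This contributes $\lambda^{g(z)}$, so the whole integral is $h_\lambda(I)$. The four functions theorem applies again. Taking $\lambda=1$ gives $e(Q\setminus I)$, and duality gives $e(I)$. ∎

If $h$ is log-supermodular, $I\subseteq I'$ and $h(I)h(I')>0$, then
$$\frac{h(I+w)}{h(I)}\le\frac{h(I'+w)}{h(I')}\quad(w\notin I'),\qquad \frac{h(I-w)}{h(I)}\ge\frac{h(I'-w)}{h(I')}\quad(w\in I).\tag{2.1}$$

Now let $K\subseteq I$ and $K'\subseteq I'$ be ideals with $K\subseteq K'$, $I\subseteq I'$ and $|I\setminus K|=|I'\setminus K'|$. The factorials in Lemma 2.1 cancel, and we get
$$\frac{e(K,I+w)}{e(K,I)}\le\frac{e(K',I'+w)}{e(K',I')}\quad(w\notin I'),\tag{2.2}$$
$$\frac{e(K,I-w)}{e(K,I)}\ge\frac{e(K',I'-w)}{e(K',I')}\quad(w\in I),\tag{2.3}$$
$$\frac{e(K+u,I)}{e(K,I)}\le\frac{e(K'+u,I')}{e(K',I')}\quad(u\notin K').\tag{2.4}$$

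For probability measures on a finite poset, $\pi\preceq\pi'$ means that $\pi[g]\le\pi'[g]$ for every increasing function $g$. Square brackets denote expectation. By Strassen's theorem [Str], this is equivalent to the existence of a monotone coupling.

The next lemma is the Feder–Mihail argument.

**Lemma 2.2.** *Let $A_1,\dots,A_m$ be events whose indicators separate the points of $\operatorname{supp}\pi'$ and have constant sum there. Suppose that:*

- *(i) every point of $\operatorname{supp}\pi$ lies below a point of $\operatorname{supp}\pi'$.*

*Suppose also that each $A=A_i$ with $0<\pi'(A)<1$ satisfies:*

- *(ii) $\pi(\cdot\mid B)\preceq\pi'(\cdot\mid B)$ for each $B\in\{A,A^c\}$ with $\pi(B)>0$;*
- *(iii) $\pi(A)\le\pi'(A)$.*

*Then $\pi\preceq\pi'$.*

*Proof.* If $\pi'$ is a point mass, use (i). Otherwise some $A_i$ has $0<\pi'(A_i)<1$. Let $g$ be increasing. The covariances $\operatorname{Cov}_{\pi'}(g,1_{A_i})$ sum to zero. So some $A=A_i$ with $0<\pi'(A)<1$ has $\pi'[g\mid A]\ge\pi'[g\mid A^c]$. By (iii) and then (ii),
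$$\pi'[g]\ge\pi(A)\,\pi'[g\mid A]+\pi(A^c)\,\pi'[g\mid A^c]\ge\pi[g].\qquad∎$$

## 3. A window with one fixed end

Call $\beta:J(Q)\to[0,\infty)$ an *upper weight* if its support is an interval $[D,E]$ of $J(Q)$, it is log-supermodular, and
$$\rho(I)=\sum_{w\notin I}\frac{\beta(I+w)}{\beta(I)}$$
is decreasing on $[D,E]$. To *restrict* a function to an interval means to set it to zero elsewhere.

**Lemma 3.1.** *The following are upper weights:*

- *the restriction of an upper weight to a subinterval of its support;*
- *the restriction of $e(Q\setminus I)$ to any interval;*
- *the restriction of $h_\lambda$ to any interval $[D,E]$ with $z\notin E$.*

*Proof.* Restricting a log-supermodular $h$ to $[D,E]$ preserves log-supermodularity. It removes from $\rho$ the terms $h(I+w)/h(I)$ with $w\notin E$, and these are increasing by (2.1). So it suffices that the unrestricted sum be decreasing on $[D,E]$.

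For $e(Q\setminus I)$ this sum is $1$, except that it is $0$ at $I=Q$. For $h_\lambda$ it is $1/\lambda$ whenever $z\notin I$. Both facts follow by removing the first element of a linear extension. ∎

Fix an upper weight $\beta$ with support $[D,E]$. For an ideal $K$ and $a\ge0$, put
$$Z_a(K)=\sum_{I:\ |I\setminus K|=a}e(K,I)\,\beta(I).$$
When $Z_a(K)>0$, let $\nu_{a,K}$ be the corresponding law of $I$. We have
$$Z_a(K)>0\iff K\subseteq E\ \text{ and }\ |D\setminus K|\le a\le|E\setminus K|,\tag{3.1}$$
$$Z_{a+1}(K)=\sum_{u\notin K}Z_a(K+u).\tag{3.2}$$

**Proposition 3.2.** *Let $K$ and $K'=K+v$ be ideals. Then:*

- *(a) $\nu_{a,K}\preceq\nu_{a,K'}$ whenever both are defined;*
- *(b) $Z_a(K)\,Z_{a+1}(K')\le Z_{a+1}(K)\,Z_a(K')$;*
- *(c) $Z_a(K+u)\,Z_{a+1}(K')\le Z_{a+1}(K)\,Z_a(K'+u)$ for $u\notin K'$.*

*Proof.* We use induction on $|E\setminus D|$, for all $a$, $K$ and $v$ at once.

**(a)** Apply Lemma 2.2 to the events $\{w\in I\}$.

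For (i), let $I\in\operatorname{supp}\nu_{a,K}$. If $v\notin I$, add $v$. Otherwise $|I\setminus K'|=a-1<|E\setminus K'|$, and we add a minimal element of $E\setminus I$.

Now let $0<\nu_{a,K'}(w\in I)<1$, so that $w\in E\setminus(D\cup K')$. Put
$$D^+=D\cup{\downarrow}w,\qquad E^-=E\setminus{\uparrow}w.\tag{3.3}$$
Superscripts $+$ and $-$ refer to the restrictions of $\beta$ to $[D^+,E]$ and $[D,E^-]$. These restrictions condition on $w\in I$ and on $w\notin I$. The induction hypothesis applies to both, which gives (ii).

For (iii) we may assume $Z_a^+(K)>0$. We also have $Z_a^\pm(K')>0$, and then (3.1) gives $Z_a^-(K)>0$. For $L\in\{K,K'\}$ let
$$W(L)=\sum_{I\in[D,E^-],\ |I\setminus L|=a}e(L,I+w)\,\beta(I+w).$$
This is positive. Indeed $|D^+\setminus L|\le a\le|E^-\setminus L|$, so there is an ideal $I$ of the required size between $(D^+\cup L)-w$ and $E^-$.

Reading the sum over $I$, and then over $I+w$, gives
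$$W(L)=Z_a^-(L)\;\nu^-_{a,L}\!\left[\frac{e(L,I+w)\,\beta(I+w)}{e(L,I)\,\beta(I)}\right]=Z^+_{a+1}(L)\;\nu^+_{a+1,L}(w\text{ is maximal in }I).$$
Pass from $L=K$ to $L=K'$ using the couplings given by induction. The expectation increases, by (2.1) and (2.2). The probability decreases. Hence $Z^+_{a+1}(L)/Z^-_a(L)$ increases.

By (b) for $\beta^+$, the ratio $Z^+_a(L)/Z^+_{a+1}(L)$ also increases. Therefore $Z_a^+(L)/Z_a^-(L)$ increases, which is (iii).

**(b)** Assume the left side is positive. By (3.1), all four factors are positive. In $Z_{a+1}(L)$, expand $e(L,I)=\sum_we(L,I-w)$ and separate the terms with $w\in D$. This gives the exchange identity
$$Z_{a+1}(L)\left(1-\nu_{a+1,L}\Big[\sum_{w\in D}\frac{e(L,I-w)}{e(L,I)}\Big]\right)=Z_a(L)\;\nu_{a,L}[\rho].$$
Both sides are positive, since $a<|E\setminus L|$. From $L=K$ to $L=K'$, the factor in parentheses increases, by (a) and (2.3). The expectation of $\rho$ decreases, by (a). So $Z_{a+1}(L)/Z_a(L)$ decreases.

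**(c)** Assume the left side is positive. Then $Z_{a+1}(K)>0$ by (3.2), and
$$\frac{Z_a(L+u)}{Z_{a+1}(L)}=\nu_{a+1,L}\Big[\frac{e(L+u,I)}{e(L,I)}\Big].$$
This increases from $L=K$ to $L=K'$, by (a) and (2.4). ∎

**Corollary 3.3.** *$\nu_{a,K}\preceq\nu_{a+1,K}$ whenever both are defined.*

*Proof.* Adjoin a new minimum $v$ to $Q\setminus K$. Give the ideal $(I\setminus K)+v$ the weight $\beta(I)$ for $I\in[D\cup K,E]$, and give all other ideals weight zero. This is an upper weight. Apply Proposition 3.2(a) to the ideals $\varnothing$ and $\{v\}$, with $a+1$ in place of $a$. ∎

## 4. A window with two free ends

Call $\alpha:J(Q)\to[0,\infty)$ a *lower weight* if $Q\setminus K\mapsto\alpha(K)$ is an upper weight on the dual poset. For example, the restriction of $e(K)$ to an interval is a lower weight.

Let $\alpha$ be a lower weight with support $[A,B]$, and $\beta$ an upper weight with support $[D,E]$. Put
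$$N_a=\sum_{|I\setminus K|=a}\alpha(K)\,e(K,I)\,\beta(I)=\sum_K\alpha(K)Z_a(K).$$
When $N_a>0$, let $\mu_a$ be the corresponding law of $(K,I)$. Letting $K$ run along a saturated chain from $A$ to $B\cap E$ in (3.1) shows that
$$N_a>0\iff A\subseteq E\ \text{ and }\ |D\setminus B|\le a\le|E\setminus A|.\tag{4.1}$$

In this section we order pairs by growth of the window $I\setminus K$:
$$(K,I)\sqsubseteq(K',I')\iff K'\subseteq K\text{ and }I\subseteq I'.$$

**Theorem 4.1.** *If $N_aN_{a+1}>0$, then $\mu_a\preceq\mu_{a+1}$.*

*Proof.* We use induction on $|B\setminus A|+|E\setminus D|$. Replacing $D$ by $D\cup A$ and $B$ by $B\cap E$ does not change the measures. So assume $A\subseteq D$ and $B\subseteq E$. If $A=B$ or $D=E$, the theorem is Corollary 3.3 or its dual. So assume $A\ne B$ and $D\ne E$.

Apply Lemma 2.2 to the events $\{v\notin K\}$ and $\{w\in I\}$. Their indicators sum to $|Q|+|I\setminus K|$. Condition (i) holds because any admissible pair other than $(A,E)$ can have its window enlarged by one element. Condition (ii) holds by induction. By duality, it suffices to check (iii) for an event $\{v\notin K\}$ with $0<\mu_{a+1}(v\notin K)<1$.

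Put $B^0=B\setminus{\uparrow}v$ and $A^1=A\cup{\downarrow}v$. Superscripts $0$ and $1$ refer to the restrictions of $\alpha$ to $[A,B^0]$ and $[A^1,B]$, that is, to the cases $v\notin K$ and $v\in K$. We have $N^0_{a+1},N^1_{a+1}>0$, and we may assume $N^0_a>0$. We must prove
$$N^1_{a+1}/N^0_{a+1}\le N^1_a/N^0_a.\tag{4.2}$$

For $c\in\{a,a+1\}$, let
$$W_c=\sum_{K\in[A,B^0],\ Z_c(K)>0}\alpha(K+v)\,Z_c(K+v).$$

*Step 1: $W_a>0$, and hence $N_a^1>0$.* Let $K_0=A^1-v$. By (3.1), it suffices to find $K\in[K_0,B^0]$ with
$$|D\setminus K|\le a<|E\setminus K|.$$
If $|D\setminus K_0|\le a$, take $K=K_0$. The second inequality then follows from $N^1_{a+1}>0$.

Otherwise, enlarge $K_0$ by elements of $D\cap B^0$, one at a time, until $|D\setminus K|=a$. This is possible because $N_a^0>0$ gives $|D\setminus B^0|\le a$. It remains to see that $E\setminus(D\cup K)=E\setminus(D\cup K_0)$ is nonempty. If $v\notin D$, this set contains $v$. If $v\in D$, then $K_0\subseteq D$, and the set is $E\setminus D\ne\varnothing$.

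*Step 2: $W_c/N_c^1$ increases from $c=a$ to $c=a+1$.* By (3.1), this ratio is the $\mu_c^1$-probability that both of the following hold:

- $v$ is maximal in $K$;
- either $v\notin D$, or $I\setminus K$ contains an element outside $D$.

On pairs with $v\in K$, this event is increasing for $\sqsubseteq$. The claim follows by induction.

*Step 3: $W_c/N_c^0$ decreases from $c=a$ to $c=a+1$.* This ratio equals $\mu_c^0[\psi_c(K)]$, where
$$\psi_c(K)=\frac{\alpha(K+v)}{\alpha(K)}\cdot\frac{Z_c(K+v)}{Z_c(K)}.$$
By induction, couple $(K,I)\sim\mu^0_a$ and $(K',I')\sim\mu^0_{a+1}$ monotonically. The window gains exactly one element, so either $K=K'$ or $K=K'+u$ for some $u\ne v$.

In the first case, $\psi_{a+1}(K')\le\psi_a(K)$ by Proposition 3.2(b). In the second case, Proposition 3.2(c) gives
$$Z_a(K'+u)\,Z_{a+1}(K'+v)\le Z_{a+1}(K')\,Z_a(K'+u+v).$$
Together with (2.1) for $\alpha$, this again gives $\psi_{a+1}(K')\le\psi_a(K)$.

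Steps 1–3 prove (4.2). ∎

**Proof of Theorem A.** We may add the relation $x<y$ to $P$. Let $Q=P\setminus\{x,y\}$. Let $\alpha$ be the restriction of $e(K)$ to $[Q_{<x},\,Q\setminus Q_{>x}]$. Let $\beta$ be the restriction of $e(Q\setminus I)$ to $[Q_{<y},\,Q\setminus Q_{>y}]$.

Given $f(y)-f(x)=k$, the sets of elements of $Q$ preceding $x$ and preceding $y$ have joint law $\mu_{k-1}$. Apply Theorem 4.1. ∎

## 5. Proof of Theorem B and Theorem C(1), (3)

From now on we add the relations $x<y<z$ to $P$. If this is impossible, then $F=0$. Otherwise it preserves $F$ and the hypotheses of Theorem C. Passing to the dual poset exchanges $(x,k)$ with $(z,\ell)$.

Let $Q=P\setminus\{x,y\}$ and $[D,E]=[Q_{<y},\,Q\setminus Q_{>y}]$. For $I\in[D,E]$, let $p_k(I)$ count the linear extensions of $I$ in which $x$ is $k$-th from the top. Let $q_\ell(I)$ count those of $Q\setminus I$ in which $z$ is $\ell$-th from the bottom. Then
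$$F(k,\ell)=\sum_{I\in[D,E]}p_k(I)\,q_\ell(I).$$

We have $q_\ell(I)=Z_{\ell-1}(I)$ for the poset $Q'=Q-z$ and the upper weight obtained by restricting $J\mapsto e(Q'\setminus J)$ to $[Q'_{<z},\,Q'\setminus Q'_{>z}]$. For $I\subseteq I'$ and $i<j$, it follows that
$$q_i(I)\,q_j(I')\le q_j(I)\,q_i(I'),\qquad p_j(I)\,p_i(I')\le p_i(I)\,p_j(I').\tag{5.1}$$
Indeed, if $q_i(I)q_j(I')>0$, then (3.1) shows that $q_m(J)>0$ for all $i\le m\le j$ and $J\in[I,I']$. We can then multiply instances of Proposition 3.2(b) along a saturated chain from $I$ to $I'$. The second inequality is the dual of the first.

**Proof of Theorem B.** We may assume that both $k$ and $k+1$ are attained. Give a linear extension the weight $\lambda^{f(z)-f(y)}$. Take $\alpha$ as in the proof of Theorem A, and let $\beta$ be the restriction of $h_\lambda=\sum_j\lambda^jq_j$ to $[D,E]$. This is an upper weight by Lemma 3.1.

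By Theorem 4.1, the set $I$ increases stochastically when $f(y)-f(x)$ goes from $k$ to $k+1$. Given $I$ and $f(y)-f(x)$, the probability that $f(z)-f(y)>\ell$ is
$$\sum_{j>\ell}\lambda^jq_j(I)\Big/\sum_{j\ge1}\lambda^jq_j(I).$$
By (5.1), this is decreasing in $I$. So the probability that $f(z)-f(y)>\ell$ decreases from $k$ to $k+1$, which is the stated inequality. ∎

**Proof of Theorem C(1).** Put $\ell=1$ in Theorem B, divide by $\lambda^3$, and let $\lambda\to0$. The case $k=1$ is dual. ∎

**Proof of Theorem C(3).** Here $[D,E]$ is a chain. The right side of (CPC) minus the left side equals
$$\sum_{I\subsetneq I'}\big(p_k(I)p_{k+1}(I')-p_{k+1}(I)p_k(I')\big)\big(q_{\ell+1}(I)q_\ell(I')-q_\ell(I)q_{\ell+1}(I')\big).$$
Every factor is nonnegative by (5.1). ∎

## 6. Proof of Theorem C(2)

By duality, assume that $x$ is comparable to every element. The elements below $x$ contribute a constant factor to $F$, so assume that $x$ is the minimum.

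Now let $Q=P\setminus\{x,y,z\}$. Let $\beta$ be the restriction of $e(Q\setminus I)$ to $[D_*,E_*]=[Q_{<z},\,Q\setminus Q_{>z}]$, and define $Z_b$ from $\beta$. For any interval $[D,E]$ with $E\subseteq E_*$, put
$$G(a,b)=\sum_{I\in[D,E],\ |I|=a}e(I)\,Z_b(I),$$
and let $\pi_{a,b}$ be the corresponding law of $I$. By (3.1), the term for $I$ is positive exactly when
$$|D_*\setminus I|\le b\le|E_*|-a.\tag{6.1}$$
For $[D,E]=[Q_{<y},\,Q\setminus Q_{>y}]$ we have $F(k,\ell)=G(k-1,\ell-1)$.

**Proposition 6.1.** *$\pi_{a,b}\preceq\pi_{a+1,b}$ whenever both are defined.*

*Proof.* We use induction on $|E\setminus D|$. By (6.1), $b\ge|D_*\setminus E|$.

Suppose first that $b=|D_*\setminus E|$. Then only ideals $I\in[D\cup(D_*\cap E),E]$ contribute, and for them
$$Z_b(I)=e(D_*\setminus E)\,\beta(I\cup D_*).$$
The map $I\mapsto I\cup D_*$ is a lattice isomorphism from this interval onto $[D\cup D_*,E\cup D_*]$. So $Z_b$, restricted to this interval, is an upper weight. Apply Corollary 3.3 with $K=\varnothing$.

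Now suppose $b>|D_*\setminus E|$. Apply Lemma 2.2 to the events $\{w\in I\}$. Condition (i) follows from (6.1), and (ii) holds by induction.

For (iii), define $D^+$, $E^-$ and the superscripts $\pm$ by splitting $[D,E]$ as in (3.3). We have $G^\pm(a+1,b)>0$, and we may assume $G^+(a,b)>0$. For $c\in\{a,a+1\}$ put
$$W_c=\sum_{\substack{I\in[D,E^-]\\|I|=c}}e(I)Z_{b-1}(I+w),\qquad V_c=\sum_{\substack{I\in[D^+,E]\\|I|=c}}\ \sum_{u\in E\setminus I}e(I)Z_{b-1}(I+u).$$

*Both sums are positive.* From $G^+(a,b)>0$ and $G^-(a+1,b)>0$ we get
$$|D^+|\le a<|E^-|,\qquad |D^+\cup D_*|\le a+b<|E_*|,\qquad |D_*\setminus E^-|\le b.$$
Enlarge $D^+$ inside the ideal $E^-+w$ to an ideal $J$ of size $c+1$, using elements of $D_*$ first. There are two cases.

- If $J\subseteq D^+\cup D_*$, then $|D_*\setminus J|=|D^+\cup D_*|-c-1\le b-1$.
- Otherwise $D_*\setminus J=D_*\setminus(E^-+w)$. Its size is $|D_*\setminus E^-|-1$ if $w\in D_*$, and $|D_*\setminus E|$ if $w\notin D_*$. Both are at most $b-1$.

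So $Z_{b-1}(J)>0$. Removing $w$ from $J$ gives a positive term of $W_c$. Removing a maximal element of $J\setminus D^+$ gives a positive term of $V_c$.

*Two exchange identities.* Put
$$\theta_u(I)=\frac{Z_{b-1}(I+u)}{Z_b(I)},\qquad \tau_u(I)=\frac{e(I-u)}{e(I)}.$$
When one element other than $u$ is added to $I$, the function $\theta_u$ increases by Proposition 3.2(c), and $\tau_u$ decreases by (2.1). Reading each sum in two ways, and using (3.2), we obtain
$$W_c=G^-(c,b)\,\pi^-_{c,b}[\theta_w]=G^+(c+1,b-1)\,\pi^+_{c+1,b-1}[\tau_w],$$
$$V_c=G^+(c,b)\Big(1-\sum_{u\notin E}\pi^+_{c,b}[\theta_u]\Big)=G^+(c+1,b-1)\Big(1-\sum_{u\in D^+}\pi^+_{c+1,b-1}[\tau_u]\Big).$$
Therefore
$$\frac{G^+(c,b)}{G^-(c,b)}=\frac{\pi^-_{c,b}[\theta_w]}{\pi^+_{c+1,b-1}[\tau_w]}\cdot\frac{1-\sum_{u\in D^+}\pi^+_{c+1,b-1}[\tau_u]}{1-\sum_{u\notin E}\pi^+_{c,b}[\theta_u]}.$$
All four quantities on the right are positive. By induction, from $c=a$ to $c=a+1$ both numerators increase and both denominators decrease. This proves (iii). ∎

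To finish, take $[D,E]=[Q_{<y},\,Q\setminus Q_{>y}]$, $a=k-1$ and $b=\ell-1$. Assume $G(a,b)G(a+1,b+1)>0$. Then $a+b+2\le|E_*|$. So for $|I|=c\in\{a,a+1\}$, positivity of $Z_b(I)$ implies positivity of $Z_{b+1}(I)$. Hence
$$\frac{G(c,b)}{G(c,b+1)}=\pi_{c,b+1}\Big[\frac{Z_b(I)}{Z_{b+1}(I)}\Big].$$
By Propositions 6.1 and 3.2(b), this increases from $c=a$ to $c=a+1$. That is (CPC). ∎

## 7. Proof of Theorem C(4) and Theorem D

By [CPP2, §3], $F(k,\ell)/(n-2)!$ is a mixed volume of three fixed polytopes, taken $k-1$, $\ell-1$ and $n-k-\ell$ times. We use three known consequences; see [CPP2, §§2–3] and [Sch, Theorem 5.1.8 and Lemma 7.4.1].

- $F$ is log-concave in each variable, with no internal zeros.
- If $F(k,\ell)F(k+1,\ell+1)>0$, then $F(k+1,\ell)F(k,\ell+1)>0$.
- With $F_{ij}=F(k+i,\ell+j)$,
$$(F_{00}F_{11}-F_{10}F_{01})^2\le(F_{10}^2-F_{00}F_{20})(F_{01}^2-F_{00}F_{02}).\tag{7.1}$$

We may assume $F_{00}F_{11}>0$. Put
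$$R=\frac{F_{00}F_{11}}{F_{10}F_{01}},\qquad \gamma=\frac{F_{00}F_{02}}{F_{01}^2},\qquad \gamma'=\frac{F_{00}F_{20}}{F_{10}^2},\qquad \eta=\frac{F_{1,-1}F_{11}}{F_{10}^2}.$$
Then $\gamma,\gamma',\eta\in[0,1]$, and (CPC) says $R\le1$.

**Lemma 7.1.** $R\le(1+\sqrt{\gamma\eta})^2$.

*Proof.* Let $s>0$ satisfy $\gamma s<1$, and apply Theorem B with $\lambda=sF_{00}/F_{01}$. Its left side is at least $\lambda^{2\ell+1}F_{00}F_{11}$. If $\eta<Rs$, log-concavity bounds the sums on its right side by geometric series:
$$\sum_{i\le\ell}\lambda^iF(k+1,i)\le\frac{\lambda^\ell F_{10}}{1-\eta/(Rs)},\qquad \sum_{j>\ell}\lambda^jF(k,j)\le\frac{\lambda^{\ell+1}F_{01}}{1-\gamma s}.$$
Hence
$$R\le\frac\eta s+\frac1{1-\gamma s}.$$
This also holds trivially if $\eta\ge Rs$. The infimum of the right side over $s$ is $(1+\sqrt{\gamma\eta})^2$. ∎

If $F(k,\ell+2)=0$ or $F(k+1,\ell-1)=0$, then $\gamma\eta=0$ and $R\le1$. With duality, this proves Theorem C(4).

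For Theorem D, let $m=\min(\gamma,\gamma')$. Lemma 7.1 and its dual give $R\le(1+\sqrt m)^2$. Inequality (7.1) gives
$$R\le1+\sqrt{(1-\gamma)(1-\gamma')}\le2-m.$$
The first bound increases in $m$ and the second decreases. They agree at $m=1-\sqrt3/2$. Therefore
$$R\le1+\frac{\sqrt3}{2}=\frac1{4-2\sqrt3}.\qquad∎$$

## 8. Consequences and the remaining obstacle

**The joint law of two positions.** For any finite poset and distinct elements $y,z$, let $H(i,j)$ count the linear extensions with $f(y)=i$ and $f(z)=j$. Adjoin a new minimum $x$ and apply Theorem C(2). For all $i<j$ this gives
$$H(i,j)\,H(i+1,j+2)\le H(i+1,j+1)\,H(i,j+1).$$

**A refinement of the XYZ inequality.** For distinct $w,x,y$, the probability
$$\Pr\big(f(w)<f(y)\ \big|\ f(y)-f(x)=k\big)$$
is increasing over all attained integers $k$. The attained values of each sign form an interval, by (4.1). For positive $k$ use Theorem A, and for negative $k$ use Theorem A with $x$ and $y$ exchanged. If both signs occur, then $x,y$ are incomparable, and swapping them shows that the values at $k=-1$ and $k=1$ agree. Averaging over $k>0$ and over $k<0$ recovers Shepp's XYZ inequality [She].

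**The Kahn–Saks and Stanley inequalities.** Let $N(k)$ count the linear extensions with $f(z)-f(x)=k$. Adjoining an isolated element $y$ gives $F(k,\ell)=N(k+\ell-1)$. So Theorem C(1) yields
$$N(k)\,N(k+2)\le N(k+1)^2\qquad(k\ge1),$$
which is the Kahn–Saks inequality. Taking $x$ to be a new minimum gives Stanley's inequality. Chan and Pak [CP] gave a linear-algebraic proof of the latter. The proofs here use neither mixed volumes nor spectral arguments, though they are not injective.

**What remains.** Our route would give (CPC) in full if Theorem A survived further conditioning on $f(z)-f(y)$. It does not. Take the poset generated by $x<y<z$, $x<u<z$ and $w<z$, and condition on $f(z)-f(y)=2$. The element $w$ precedes $y$ with probability $1$ when $k=1$, and with probability $1/2$ when $k=2$. This poset satisfies (CPC), so the general case needs an argument that allows such reversals.
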